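\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Prd}{\mathscr{P}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
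\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fil}{Fil}

\title{Moduli of Sextic Curves with Arbitrary Isolated Singularities via Periods of $K3$ Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a period map for every equisingular family of reduced plane sextics, with no restriction on the singularities. It records the principal part of the periods of a smoothing of the double plane. We prove that this map is an open embedding into an arithmetic quotient, that its image is the complement of explicit root hyperplanes, and that it identifies the GIT quotient of the family with the Proj of a ring of automorphic forms. The nodal case is due to Yu and Zheng, and the case of simple singularities to Yu, Zheng and Zhong. In all other cases the double plane is not birational to a $K3$ surface.
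\end{abstract}

\maketitle

\section{Introduction}

The global Torelli theorem for $K3$ surfaces embeds the moduli space of smooth plane sextics into an arithmetic quotient of a type IV domain. By the work of Shah \cite{Sha80} and Looijenga \cite{Loo03}, this embedding extends to an isomorphism from the GIT compactification to the compactification that Looijenga attaches to a hyperplane arrangement.

Similar descriptions were found for several families of reducible sextics \cite{MSY92,Laz09,GMGZ18}. Yu and Zheng \cite[Theorem 1.1]{YZ18} then treated all nodal sextics at once. For each irreducible family with a fixed number of nodes, they showed that the period map is an open embedding into a type IV quotient, and that it identifies the GIT and Looijenga compactifications. Yu, Zheng and Zhong \cite[Theorem 1.1]{YZZ25} extended this to sextics with simple (ADE) singularities. Building on Urabe \cite{Ura88} and Degtyarev \cite{Deg08}, they also described the image of the period map.

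These works use the $K3$ surface that resolves the double plane, and so they stop at simple singularities. Once the sextic has a non-simple point, the double plane is rational or ruled. Urabe \cite{Ura84} studied sextics with a point of type $\widetilde E_8$, $T_{2,3,7}$ or $E_{12}$ through periods of anticanonical rational surfaces, in the spirit of Looijenga \cite{Loo81}. Deformation classes of non-simple sextics have been studied by other methods, see \cite{Deg12}. Our purpose is to remove the hypothesis on the singularities altogether.

The limit mixed Hodge structure of a smoothing is not enough for this: it is constant on the $8$-dimensional moduli space of sextics with one $E_{12}$ point (example \ref{ex:E12}). We keep more terms of the asymptotic expansion. Let $F$ be a reduced sextic, and let $\omega(t)$ be the period vector of the $K3$ surface $w^2=F+tG$, for a general sextic $G$. Write the monodromy as $\gamma=e^{2\pi iR}$, where $R$ has eigenvalues in $(-1,0]$. Then
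\[
\omega(t)=t^Rv+(\text{terms tending to }0)
\]
for a unique vector $v$, which we call the \emph{principal part}. Up to the flow $e^{\CC R}$ and the choice of marking, it does not depend on $G$. The idea of using such expansions as periods comes from the local theory of Brieskorn lattices of M.~Saito and Hertling \cite{Sai91,Her99}; see \cite{GH17} for Torelli theorems for singularities of modality at most two.

A \emph{singular type} $T$ is an irreducible component of the space of reduced sextics whose singular points have prescribed topological types. Let $\F_T$ be the space of such curves up to projective equivalence, and let $\overline{\F}_T$ be the GIT quotient of the normalized closure of the component. The type determines $\gamma$ and a sublattice $M$ of the $K3$ lattice. From the pair $(\gamma,M)$ we construct in \S\ref{sub:domain} a period domain $\DD_T$, an arithmetic group $\Gamma_T$ and a union $\calH_T\subset\DD_T$ of root hyperplanes. Let $A_T$ be the ring of automorphic forms for $\Gamma_T$ that are integral over the boundary values of Looijenga's automorphic forms (\S\ref{sub:GIT}).

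\begin{thm}[Main Theorem]\label{thm:main}
Let $T$ be any singular type of reduced plane sextics.
\begin{enumerate}
\item The period map $\Prd\colon\F_T\to\Gamma_T\bs\DD_T$ is an open embedding, and its image is exactly $\Gamma_T\bs(\DD_T-\calH_T)$.
\item The pair $(\gamma,M)$, up to change of marking, determines $T$.
\item The period map induces an isomorphism $\overline{\F}_T\cong\Proj A_T$.
\end{enumerate}
\end{thm}

For simple singularities, $\DD_T$ is the type IV domain of \cite{YZ18,YZZ25} and $\Proj A_T$ is the Looijenga compactification (\S\ref{sub:simple}). For the other types, the domains include Jacobi domains and products of complex balls with weighted projective spaces (\S\ref{sub:nonsimple}).

The proof studies the whole germ $\omega(t)$. Using Saito's description of the Hodge filtration, we show that every nearby germ with the same principal part comes from another smoothing of the same curve. A continuation argument then shows that the germs coming from smoothings form the complement of a hypersurface, which is cut out by the leading coefficient of a Borcherds product. This complement is connected, which gives injectivity. Openness follows by comparing spectral numbers with modality. A second use of the continuation argument gives the image.

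\begin{rmk}\label{rmk:scope}
For non-simple types, $\F_T$ need not be Hausdorff (example \ref{ex:56}). Throughout, a quotient carries the quotient topology and the sheaf of invariant holomorphic functions, and (1) is a statement about these ringed spaces. Part (3) is deduced from (1) by the normalization argument of \cite{YZ18}. For non-simple types, $\overline{\F}_T$ is empty or has dimension at most $2$ by \cite{Sha80}, whereas $\dim\F_T$ can be $11$. So it cannot in general compactify $\F_T$, and we do not construct another compactification.
\end{rmk}

\noindent\textbf{Structure of the paper:}
Section \ref{sec:smooth} collects what we need about smooth sextics. In \S\ref{sec:period} we define the period map, and in \S\ref{sec:proof} we prove theorem \ref{thm:main}. Section \ref{sec:ex} contains the comparison with the simple case and examples.

\section{Periods of Smooth Sextic Curves}\label{sec:smooth}

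Fix a $3$-dimensional complex vector space $V$ with a volume form, and let $\Omega$ be the contraction of this form with the Euler field. Put $S=\Sym^6V^*$, and let $S^{sm}$ be the set of forms defining smooth curves. The group $\PGL(V)$ acts on $S$ by $g\cdot F=(\det g)^2F\circ g^{-1}$, with the same orbits as $\SL(V)$. The double plane $X_F=\{w^2=F\}$ carries the pullback $H$ of the line class and the $2$-form $\omega_F=\Omega/w$. For $F,F'\in S^{sm}$, the isomorphisms $(X_F,H,\omega_F)\cong(X_{F'},H,\omega_{F'})$ correspond bijectively to the elements $g$ with $g\cdot F=F'$.

Let $\Lambda$ be the $K3$ lattice, $H\in\Lambda$ a vector of norm $2$, and $\Lambda_0=H^\perp$, which has signature $(2,19)$. A \emph{root} is a vector of norm $-2$ in $\Lambda_0$. Let $\widehat\LL$ be one of the two components of
\[
\{x\in\Lambda_0\otimes\CC\mid(x,x)=0,\ (x,\bar x)>0\},
\]
and let $\widehat\Gamma$ be its stabilizer in $O(\Lambda,H)$. Let $\widehat\calH\subset\widehat\LL$ be the union of the hyperplanes orthogonal to roots, and $\calH_\infty$ the part given by roots of divisibility $2$. A \emph{marking} of $F\in S^{sm}$ is an isometry $(H^2(X_F,\ZZ),H)\cong(\Lambda,H)$ taking $\omega_F$ into $\widehat\LL$. We use the global Torelli theorem and the results of \cite{Sha80} and \cite[\S8]{Loo03} in the following form.

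\begin{thm}\label{thm:SL}
The group $\PGL(V)$ acts freely on the space of marked smooth sextic forms, and $F\mapsto\omega_F$ identifies the quotient with $\widehat\LL-\widehat\calH$. The formula $\Phi_I(\omega_F)=I(F)$ identifies the invariants $I\in\CC[S]^{\SL(V)}$ of degree $d$ with the $\widehat\Gamma$-invariant holomorphic functions $\Phi_I$ on $\widehat\LL-\calH_\infty$ that are homogeneous of degree $-2d$.
\end{thm}

We call the $\Phi_I$ \emph{Looijenga forms}. Let $\disc\in\CC[S]$ be the discriminant. It is irreducible of degree $75$.

\begin{lem}\label{lem:Borcherds}
The function $D=\Phi_{\disc}$ extends holomorphically to $\widehat\LL$, with zero set $\widehat\calH$.
\end{lem}
\begin{proof}
By \cite[Example 2.1]{BKPS98} there is a holomorphic automorphic form of weight $75$ with zero set $\widehat\calH$. It is invariant up to sign. Its square therefore gives an invariant of degree $75$ with no zero on $S^{sm}$, which must be a constant multiple of $\disc$.
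\end{proof}

Suppose that $F$ is reduced, with singular points $p$ of Milnor numbers $\mu_p$, and put $\mu=\sum\mu_p$. By \cite{Dim86}, the discriminant has multiplicity $\mu$ at $F$, and
\begin{equation}\label{eq:disc}
\disc(F+tG)=\kappa\, t^{\mu}\prod_pG(p)^{\mu_p}+O(t^{\mu+1}),\qquad\kappa\ne0.
\end{equation}

\section{Moduli of Reduced Sextic Curves}\label{sec:period}

Fix a singular type $T$, and let $\Sigma_T\subset S$ be the irreducible locally closed set of forms of type $T$. Then $\F_T$ is the quotient of $\Sigma_T$ by $\CC^*\times\PGL(V)$. The total Milnor number $\mu\le25$ and the log canonical threshold $c$ of the curve depend only on $T$. We call $T$ \emph{simple} if all its singular points are simple, which is equivalent to $c>1/2$. Put
\[
\rho=\min(0,c-\tfrac12)\in(-\tfrac12,0].
\]

\subsection{Smoothings}
Let $\calO=\CC\{t\}$, and let $\Delta$ be a small disc with coordinate $t$.

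\begin{de}
A \emph{smoothing} of a reduced sextic $F$ is an element $F_t=F+tG+\cdots$ of $S\otimes\calO$ such that $G$ vanishes at no singular point of $F$.
\end{de}

Equivalently, the surface $\{F_t=0\}\subset\PP^2\times\Delta$ and the threefold $\calX=\{w^2=F_t\}$ are smooth. By \eqref{eq:disc}, it is also equivalent that $\ord_t\disc(F_t)=\mu$. In a holomorphic family of smoothings of forms in $\Sigma_T$, the discriminant is $t^\mu$ times a unit. Hence the fibres over small $t\neq0$ are smooth, locally uniformly in the parameter.

\begin{lem}\label{lem:criterion}
Let $F_t\in S\otimes\calO$. If $F_0$ lies in the closure $\overline\Sigma_T$ and $\ord_t\disc(F_t)=\mu$, then $F_0\in\Sigma_T$ and $F_t$ is a smoothing.
\end{lem}
\begin{proof}
The discriminant has multiplicity at least $\mu$ along $\overline\Sigma_T$, hence exactly $\mu$ at $F_0$. Its Taylor term of degree $\mu$ at $F_0$ is a nonzero limit of the polynomials in \eqref{eq:disc}. So it has the form $\kappa\prod_{i=1}^\mu G(p_i)$ for some points $p_i$.

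Suppose $F_0$ is singular at a point $q$ different from all $p_i$. Take for $G$ the sixth power of a general line through $q$. Then every $F_0+tG$ is singular, although $\prod G(p_i)\ne0$, a contradiction. So $F_0$ is reduced, and by \eqref{eq:disc} its total Milnor number is $\mu$ and $F_t$ is a smoothing.

In a family of curves with constant total Milnor number the singular points do not split \cite{Le73}, and a $\mu$-constant family of plane curve germs is equisingular \cite[\S II.2]{GLS07}. Hence $F_0\in\Sigma_T$.
\end{proof}

\subsection{The principal part of the period}
A \emph{marking} of a smoothing is a continuous choice of markings over the universal cover of $\Delta^*$, on which we write $t=e^{2\pi iz}$. It gives a quasi-unipotent monodromy $\gamma\in\widehat\Gamma$ and a period $\omega$ with $\omega(z+1)=\gamma\omega(z)$. Write $\gamma=e^{2\pi iR}$, where $R$ has eigenvalues in $(-1,0]$, and let $R=R_s+N/2\pi i$ be the Jordan decomposition. Let
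\[
\Lambda_0\otimes\CC=\bigoplus_{-1<\alpha\le0}E_\alpha
\]
be the decomposition into eigenspaces of $R_s$. We write $x_\alpha$ for the components of a vector $x$.

Every section over $\Delta^*$ of the bundle of primitive cohomology has the form $t^Rb(t)$ with $b$ single valued. Those with $b$ holomorphic at $0$ form Deligne's extension $\calV$. We write
\[
\omega=t^Ra(t).
\]
The Hodge filtration consists of the line $\Fil^2$ spanned by $\omega$ and of $\Fil^1=\omega^\perp$. The primitive cohomology is also the anti-invariant cohomology of the complement of the ramification curve. So every $\delta\in S\otimes\calO$ defines a section $[\delta\Omega/w^3]$.

The next statement is a version of Griffiths' residue description for Hodge modules; compare Schnell \cite{Sch12}.

\begin{prop}\label{prop:Saito}
For every smoothing we have $\calO\omega=\Fil^2\cap\calV$ and
\[
\{[\delta\Omega/w^3]\mid\delta\in S\otimes\calO\}=(\Fil^1\cap\calV)+\calO\,\partial_t\omega.
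\]
\end{prop}
\begin{proof}
We use two results of Saito \cite[Th\'eor\`eme 5.3.1 and \S3.2]{Sai88}. First, the filtered direct image of a polarizable Hodge module under a projective morphism is strict, and its cohomology modules are polarizable Hodge modules. In particular they decompose by strict support. Second, let $\mathcal M$ be a Hodge module with strict support not contained in a smooth divisor $\{h=0\}$, and let $j$ be the inclusion of the complement. Then
\begin{equation}\label{eq:Saito}
\Fil_k\mathcal M=\sum_{i\ge0}\partial_h^i\bigl(V^{>-1}\mathcal M\cap j_*j^*\Fil_{k-i}\mathcal M\bigr).
\end{equation}

Let $\mathcal N$ be the anti-invariant summand of the direct image of the constant Hodge module under $\calX\to\PP^2\times\Delta$. The branch surface is smooth. So \eqref{eq:Saito} shows that, with indices starting at $0$,
\[
\Fil_k\mathcal N=\calO_{\PP^2\times\Delta}(6k+3)\,w^{-2k-1}.
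\]
The $k$-th filtered piece of the relative de Rham complex of $\mathcal N$ over $\Delta$ is
\[
\Fil_{k-2}\mathcal N\to\Omega^1_{\PP^2}\otimes\Fil_{k-1}\mathcal N\to\Omega^2_{\PP^2}\otimes\Fil_k\mathcal N.
\]
By Bott's vanishing theorem its terms have no higher direct images. Thus $\Fil_k$ of the middle direct image on $\Delta$ consists of the classes $[\delta\Omega/w^{2k+1}]$ with $\delta\in\Sym^{6k}V^*\otimes\calO$. Project to the summand with strict support $\Delta$, for which $V^{>-1}=\calV$, and apply \eqref{eq:Saito} with $h=t$ and $k=0,1$.
\end{proof}

In particular $a$ is holomorphic at $0$, and the \emph{principal part} $v=a(0)$ is nonzero. In a holomorphic family of marked smoothings of type $T$, the Laurent coefficients of $a$ are holomorphic in the parameter. Hence $a$ is jointly holomorphic. Replacing $t$ by $e^\lambda t$ replaces $v$ by $e^{\lambda R}v$.

\begin{prop}\label{prop:principal}
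The principal part has the following properties.
\begin{enumerate}
\item We have $v_\alpha=0$ for $\alpha<\rho$, and $e^{iyN}v_\rho\in\widehat\LL$ for $y\gg0$.
\item We have $Rv=0$ if and only if $T$ is simple.
\item In a family of marked smoothings of a fixed $F$ over a manifold, $v$ is locally of the form $e^{\lambda R}v^0$, with $v^0$ constant and $\lambda$ holomorphic.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\beta$ be the least index with $v_\beta\ne0$. Then $v_\beta$ spans the limit Hodge line. By the nilpotent orbit theorem \cite{Sch73}, $e^{iyN}v_\beta\in\widehat\LL$ for $y\gg0$. So $(\omega,\bar\omega)$ is comparable to $|t|^{2\beta}$ times a power of $-\log|t|$.

The form $\omega\wedge dt$ is holomorphic and nowhere zero on $\calX$. By Fubini's theorem, $|t|^{-2s}$ is therefore integrable on $\calX$ exactly when $s<1+\beta$. Near a singular point $f(x,y)=0$ of the curve, $t$ is a unit times $w^2-f$, whose log canonical threshold is $\min(1,\frac12+\operatorname{lct}f)$. Hence $1+\beta=\min(1,c+\frac12)$.

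(2) If $T$ is simple, then $\gamma$ has finite order and $v\in E_0$, so $Rv=0$. Conversely, if $Rv=0$, then $(\omega,\bar\omega)$ is bounded. By Fatou's lemma $1/|F|$ is locally integrable on $\PP^2$, so $c>1/2$.

(3) The derivative of $F_t$ along the family has the form $t\delta$. The derivative of $\omega$ is then $-\frac12t[\delta\Omega/w^3]$, which lies in $t\calV+\calO\,t\partial_t\omega$ by proposition \ref{prop:Saito}. So the derivative of $v$ lies in $\CC Rv$. By (2), either $v$ is constant, or it moves along an integral curve of the vector field $x\mapsto Rx$ at points where this field is nonzero.
\end{proof}

\subsection{Period domain and period map}\label{sub:domain}
Call a root $r$ \emph{periodic} if its $\gamma$-orbit is finite, that is, if $Nr=0$. Its period is then a Puiseux series
\begin{equation}\label{eq:root}
(r,\omega)=\sum_\alpha t^\alpha(r,a_\alpha(t)).
\end{equation}

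\begin{lem}\label{lem:order}
In a holomorphic family of marked smoothings of type $T$, the order of \eqref{eq:root} at $t=0$ is locally constant.
\end{lem}
\begin{proof}
We may assume that the base is an irreducible germ. Let $\beta$ be the generic order. For suitable $k$, the function $t^{-\beta}(r,\omega)$ is holomorphic in the parameter and $u=t^{1/k}$. By theorem \ref{thm:SL} its zero set is contained in $\{u=0\}$, and it is not all of $\{u=0\}$. Being of pure codimension one, it is empty.
\end{proof}

Call a root \emph{vanishing} if it is orthogonal to $t^Rv$ for all $t$, or equivalently, if its period tends to $0$ in every sector. These roots are permuted by $\gamma$ and are orthogonal to a point $e^{iyN}v_\rho$ of $\widehat\LL$. So they are finite in number, they are periodic, and they span a negative definite lattice. They include the vanishing cycles of the simple singular points, since the vanishing periods of a rational double point tend to $0$.

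Let $M\subset\Lambda$ be the primitive hull of $H$ and the vanishing roots, and put $\Lambda_T=M^\perp$. The variety
\[
\Sigma_T^\sharp=\{(F,G)\in\Sigma_T\times S\mid F+tG\text{ is a smoothing}\}
\]
is irreducible, and every smoothing deforms to its linear part. By lemma \ref{lem:order}, the pair $(\gamma,M)$ depends only on $T$, up to the action of $\widehat\Gamma$. We fix a representative, and call a marking \emph{admissible} if it gives this representative.

\begin{de}
Let $\LL_T$ be the set of $v\in\Lambda_T\otimes\CC$ such that
\[
v_\alpha=0\ \text{ for }\alpha<\rho,\qquad e^{iyN}v_\rho\in\widehat\LL\ \text{ for }y\gg0.
\]
The period domain and the arithmetic group of type $T$ are
\[
\DD_T=\LL_T/(\CC^*\cdot e^{\CC R}),\qquad
\Gamma_T=\{g\in\widehat\Gamma\mid g\gamma=\gamma g,\ gM=M\}.
\]
For a periodic root $r\notin M$, let $\alpha(r)$ be the least $\alpha$ such that $(r,v_\alpha)$ is not identically zero on $\LL_T$. Put
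\[
\calH_T=\bigcup_r\{v\in\LL_T\mid(r,v_{\alpha(r)})=0\}.
\]
We use the same symbol for its image in $\DD_T$.
\end{de}

The number $\alpha(r)$ exists because $r$ is not a vanishing root.

The set $\LL_T$ is a connected manifold. To see this, note that $N$ admits a nilpotent orbit. So in a suitable tube model of $\PP\widehat\LL$, it generates the translations along a vector in the closure of the positive cone. Therefore
\begin{equation}\label{eq:semigroup}
e^{zN}\widehat\LL\subset\widehat\LL\qquad\text{for }\operatorname{Im}z\ge0.
\end{equation}
The set $L=\widehat\LL\cap E_\rho\cap(\Lambda_T\otimes\CC)$ is the cone over a type IV domain if $\rho=0$. It is the cone over a complex ball if $\rho<0$, since $E_\rho$ is then isotropic. Now $\LL_T$ is the product of a vector space and the increasing union of the connected manifolds $e^{-iyN}L$.

Any two smoothings of $F$ lie in a connected family, and two admissible markings differ by $\Gamma_T$. By proposition \ref{prop:principal}, the principal part thus defines the \emph{period map}
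\[
\Prd\colon\F_T\longrightarrow\Gamma_T\bs\DD_T.
\]
Locally on $\Sigma_T^\sharp$ it lifts to a holomorphic map to $\LL_T$.

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Period germs}
For $a,b\in\Lambda_0\otimes\calO$ put
\[
\{a,b\}=(t^Ra,t^Rb)=(a_0,b_0)+t^{-1}\sum_{-1<\alpha<0}(a_\alpha,b_{-1-\alpha}).
\]
A \emph{germ} is an element $a\in\Lambda_0\otimes\calO$ with $a(0)\in\LL_T$ and $\{a,a\}=0$. For a germ we have $t^{R-\rho}a(t)=e^{zN}x(t)$, where $x(t)$ is isotropic and tends to $a(0)_\rho$. By \eqref{eq:semigroup}, $t^Ra(t)$ lies in $\widehat\LL$ for small $t\ne0$, locally uniformly in families. We say that $a$ is \emph{realized by} $F\in\Sigma_T$ if $t^Ra(t)$ is the period of a marked smoothing of $F$ with monodromy $\gamma$.

We first put linear coordinates on the set of germs. Choose an isotropic vector $e\in\Lambda_T\otimes\CC$, lying in $E_0$ if $\rho=0$ and in $E_{-1-\rho}$ if $\rho<0$. Put
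\[
\LL_T^e=\{v\in\LL_T\mid(v,e)\ne0\}.
\]
These open sets cover $\LL_T$. Let $\pi$ be the projection to $W=(\Lambda_0\otimes\CC)/\CC e\cong\CC^{20}$.

\begin{lem}\label{lem:coordinates}
Let $v\in\LL_T^e$. Then $\pi$ maps the set of germs with $a(0)=v$ bijectively onto $\pi v+W\otimes t\calO$, and the inverse preserves holomorphic families. For such a germ, $\pi$ maps $\{b\in\Lambda_0\otimes\calO\mid\{a,b\}=0\}$ onto $W\otimes\calO$.
\end{lem}
\begin{proof}
Put $\epsilon=0$ if $\rho=0$, and $\epsilon=1$ otherwise. Let $a,b\in\Lambda_0\otimes\calO$ with $a(0)=v$. Then $t^\epsilon\{a,e\}$ is a unit and $t^\epsilon\{a,b\}\in\calO$. Moreover $t^\epsilon\{a,a\}\in t\calO$. For $\rho=0$ this holds because $v$ is an isotropic vector of $E_0$, and for $\rho<0$ because $\rho>-1/2$. Hence
\[
a-\frac{\{a,a\}}{2\{a,e\}}\,e
\]
is the unique isotropic element with the same projection as $a$, and its value at $0$ is $v$. For the last assertion, replace $b$ by $b-\{a,b\}\{a,e\}^{-1}e$.
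\end{proof}

If $\pi a=\pi v+b_1t+b_2t^2+\cdots$, we call $(b_1,b_2)\in W^2$ the \emph{jet} of $a$.

\begin{lem}\label{lem:local}
Let $a$ be a germ realized by $F$, with $v=a(0)\in\LL_T^e$. Then every germ $a'$ with $a'(0)=v$ whose jet is sufficiently close to that of $a$ is realized by $F$.
\end{lem}
\begin{proof}
Let $F_t$ be a smoothing with germ $a$. By lemma \ref{lem:coordinates} and proposition \ref{prop:Saito}, there is a linear map $\delta\colon W\to S\otimes\calO$ such that $-\frac12[\delta(s)\Omega/w^3]=t^Rb_s(t)$, with $b_s$ holomorphic and $\pi b_s=s$. For small $s$, the form $F_t+t\delta(s)$ is a smoothing of $F$, and its germ $a(s,t)$ satisfies
\begin{equation}\label{eq:taylor}
\pi a(s,t)=\pi a(t)+ts+O(|s|^2).
\end{equation}
We may substitute a function $s(t)$ for $s$.

Suppose first that $a'$ has the same jet as $a$, so that $\pi a'=\pi a+t^3g(t)$. With $s=t^2\sigma$, the right side of \eqref{eq:taylor} becomes $\pi a+t^3(\sigma+th(\sigma,t))$, where $h$ is holomorphic near $W\times\{0\}$. The equation $\sigma+th(\sigma,t)=g(t)$ has a holomorphic solution $\sigma(t)$ by the implicit function theorem. By lemma \ref{lem:coordinates}, the resulting smoothing has germ $a'$.

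It remains to realize each nearby jet by some smoothing of $F$ with principal part $v$. Take $s=s_1+ts_2$. By \eqref{eq:taylor}, the map from $(s_1,s_2)$ to the jet has the identity as its derivative at $0$. By proposition \ref{prop:principal}, the principal part is $e^{\lambda(s_1)R}v$ with $\lambda(0)=0$, where we take $\lambda=0$ if $Rv=0$. The derivative of $a(s,t)$ at $s=0$ is $tb_s$, which vanishes at $t=0$. Hence $d\lambda(0)=0$. Replacing $t$ by $e^{-\lambda(s_1)}t$ thus makes the principal part equal to $v$ without changing the derivative of the jet. The inverse function theorem finishes the proof.
\end{proof}

The weight argument in the next lemma is the one used for minimal models of hypersurfaces over a discrete valuation ring, as in Koll\'ar \cite{Kol97}.

\begin{lem}\label{lem:unique}
If marked smoothings $F_t$ and $F'_t$ of two reduced sextics have the same monodromy and the same period, then $F'_0\in\PGL(V)\cdot F_0$.
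\end{lem}
\begin{proof}
By theorem \ref{thm:SL}, for $t\neq0$ there is a unique $g(t)\in\PGL(V)$ taking $F_t$ to $F'_t$ and respecting the markings. It is holomorphic in $t$, and single valued because the monodromies agree. Smooth sextics are stable, so the action map $\PGL(V)\times S^{sm}\to S^{sm}\times S^{sm}$ is proper, hence finite. It follows that $g$ is meromorphic at $0$.

Multiply $g$ on both sides by elements of $\PGL_3(\calO)$ to make it diagonal. We may then assume
\[
F'_t(x,y,1)=t^{-2(i+j)}F_t(t^ix,t^jy,1),\qquad i\ge j\ge0.
\]
If $i>0$, the weights $0,i,j,1$ of the monomials $1,x,y,t$ are all less than $2(i+j)$. Since $F'_t$ has no pole, none of these monomials occurs in $F_t(x,y,1)$. Then the surface $\{F_t=0\}$ is singular, a contradiction. So $i=j=0$.
\end{proof}

\subsection{Continuation and global Torelli}

\begin{prop}\label{prop:continuation}
Let $a_b$ be a holomorphic family of germs over a connected manifold $B$, and put $\omega_b=t^Ra_b$. Suppose that $a_b$ is realized for all $b$ in a nonempty open set. Then
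\[
D(\omega_b(t))=\psi(b)\,t^\mu+O(t^{\mu+1})
\]
with $\psi$ holomorphic on $B$, and $a_b$ is realized if and only if $\psi(b)\ne0$.
\end{prop}
\begin{proof}
By lemma \ref{lem:Borcherds}, the Laurent coefficients of $D(\omega_b(t))$ are holomorphic on $B$. At a realized germ this series has order $\mu$. The identity theorem gives the expansion, and realized germs lie in the connected set $B^\circ=\{\psi\ne0\}$.

Over $B^\circ$, the period $\omega_b(t)$ avoids $\widehat\calH$ for small $t\ne0$, locally uniformly in $b$. So every $\Phi_I(\omega_b(t))$ is holomorphic there. Its negative Laurent coefficients vanish at realized germs, hence on all of $B^\circ$. Thus it extends holomorphically across $t=0$.

It suffices to show that if a disc in $B^\circ$ has a nonempty open subset of realized points, then all its points are realized. Indeed, applying this to linear discs in coordinate balls shows that the interior of the realized set is closed in $B^\circ$. Let $s$ be a local coordinate at an arbitrary point of such a disc, and put $K=\CC\{s,t\}[1/t]$.

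\emph{Step 1. There is $F_{s,t}\in S\otimes K$ which, for $t\ne0$, has a marking with monodromy $\gamma$ and period $\omega_s(t)$.}

Let $\Gamma'\subset\widehat\Gamma$ be the principal congruence subgroup of level $3$. It acts freely on $\widehat\LL$. Let $Y\to S^{sm}$ be the finite \'etale cover given by markings modulo $\Gamma'$. By theorem \ref{thm:SL}, $Y$ is a principal $\PGL(V)$-bundle over the affine variety $Y'=\Gamma'\bs(\widehat\LL-\widehat\calH)$. The ring $\CC[Y']$ is integral over $\CC[S]^{\SL(V)}[1/\disc]$.

Choose $k$ with $\gamma^k\in\Gamma'$ and put $t=u^k$. Then $\omega_s$ defines a holomorphic map to $Y'$ for $u\ne0$. The invariants pull back to holomorphic functions, and $\disc$ to $t^\mu$ times a unit. By integrality we get a morphism $\Spec\CC\{s,u\}[1/u]\to Y'$. It intertwines $u\mapsto e^{2\pi i/k}u$ with $\gamma$. Hence the pullback of $Y$, together with its map to $S^{sm}$, descends to a principal $\PGL(V)$-bundle over $\Spec K$.

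The ring $\CC\{s,t\}$ is regular and strictly henselian, so $H^2_{\text{\'et}}(\Spec K,\ZZ/3)=0$ by purity. Thus the bundle lifts to $\SL(V)$. It is then trivial, because $K$ is a principal ideal domain. A section gives $F_{s,t}$ with period $\omega_s(t)$. Its monodromy agrees with $\gamma$ modulo $\Gamma'$ and on the period vector, so it equals $\gamma$.

\emph{Step 2. Near $s=0$, the realized points form a countable union of closed analytic sets.}

Consider the following condition on $s$ and $g\in\PGL_3(\calO[1/t])$:
\begin{equation}\label{eq:integral}
g\cdot F_{s,t}\in S\otimes\calO,\quad\text{and its value at $t=0$ lies in }\overline\Sigma_T.
\end{equation}
If \eqref{eq:integral} holds, then $a_s$ is realized, by lemma \ref{lem:criterion}. Conversely, if $a_s$ is realized, the first paragraph of the proof of lemma \ref{lem:unique} provides such a $g$. The condition depends only on the class of $g$ in the affine Grassmannian $\PGL_3(\calO)\bs\PGL_3(\calO[1/t])$, which is a countable union of projective varieties. On the product of a fixed small $s$-disc with each of these varieties, the condition is closed and analytic. The proper mapping theorem gives the claim.

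So every point of our disc has a neighbourhood in which either all points, or only countably many, are realized. Since the disc is connected, the first alternative holds everywhere.
\end{proof}

\begin{thm}[Global Torelli]\label{thm:Torelli}
Let $F$ and $F'$ be reduced sextic forms. If they have marked smoothings with the same monodromy $\gamma$ and the same principal part $v$, then $F'\in\PGL(V)\cdot F$.
\end{thm}
\begin{proof}
Let $T$ be a singular type containing $F$. We may take the given marking to be admissible. Choose $e$ with $v\in\LL_T^e$, and consider the family of germs
\[
a_b(0)=v,\qquad\pi a_b=\pi v+b_1t+b_2t^2,\qquad b\in W^2.
\]
By lemma \ref{lem:local}, a nonempty open set of them is realized by $F$. By proposition \ref{prop:continuation}, the realized ones form a connected dense open set. On this set, the orbit of the realizing sextic is well defined by lemma \ref{lem:unique} and locally constant by lemma \ref{lem:local}. So a dense open set of the $a_b$ is realized by $F$.

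The pair $(\gamma,v)$ determines $M$ and $\rho$. Hence the same argument applies to $F'$, with the same family. Some $a_b$ is therefore realized by both $F$ and $F'$, and lemma \ref{lem:unique} applies.
\end{proof}

\subsection{Dimension count}
We normalize the spectrum of a plane curve singularity to lie in $(0,2)$. It is symmetric about $1$, and its least element is the log canonical threshold. The monodromy of the surface singularity $w^2=f$ has eigenvalues $e^{2\pi i(\nu-1/2)}$, where $\nu$ runs through the spectrum of $f$ \cite[\S13.3]{AGV88}. The geometric genus of $w^2=f$ is the number of $\nu\le1/2$ \cite{Sai83}. For $\lambda<1$, the number of $\nu\le\lambda$ is the colength of the multiplier ideal $\mathcal J(f^\lambda)$ \cite{Bud03}.

Let $C$ be a curve of type $T$. Summing over its \emph{non-simple} points, let $m$ be the total modality, $p_g$ the total geometric genus, and $\ell$ the number of spectral numbers $\nu\le1-c$. Varchenko \cite{Var82} bounds the modality of a singularity from above by such a count. We need the opposite inequality, which uses the degree.

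\begin{lem}\label{lem:spectrum}
For every reduced sextic, $\ell\le m$.
\end{lem}
\begin{proof}
We may assume $c\le1/2$. We have $c>1/3$ unless $C$ consists of six concurrent lines \cite{Che17}. By Arnold's classification \cite[\S15]{AGV85}, one of the following four cases occurs.

\emph{Case 1: $c>1/3$ and $m\ge3$.} As $6(1-c)<4$, Nadel's vanishing theorem gives
\[
H^1\bigl(\PP^2,\mathcal J((1-c)C)\otimes\calO_{\PP^2}(1)\bigr)=0.
\]
So this ideal has colength at most $3$, and $\ell\le3$.

\emph{Case 2: there is one non-simple point, and it is semi-quasihomogeneous.} This includes six concurrent lines. By symmetry, $\ell$ is the number of $\nu\ge1+c$. This is the number of monomials of weight at least $1$ in a monomial basis of the Milnor algebra of the quasihomogeneous part. These monomials give $\mu$-constant deformations, so $\ell\le m$.

\emph{Case 3: all non-simple points are unimodal.} We check that at each of them the second spectral number exceeds $1-c$. The exceptional points $E_{12}$, $E_{13}$, $E_{14}$, $Z_{11}$, $Z_{12}$, $Z_{13}$, $W_{12}$, $W_{13}$ have Milnor number at least $11$. Their weights show that the first spectral number is at least $7/16$ and the second is at least $7/12$. The other points have the topological type of $x^j+x^2y^2+y^k$, with $3\le j\le k$ and $1/j+1/k\le1/2$. They have Milnor number $j+k+1$, and their spectrum begins with $1/2$ and $1/2+1/k$.

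If $c=1/2$ we are done. Otherwise there is an exceptional point, so $\mu\le25$ forces $k\le10$. All second spectral numbers are then at least $7/12>9/16\ge1-c$.

\emph{Case 4: there is one non-simple point, and it belongs to a bimodal series.} Here $m=2$, and the spectra \cite[\S13.3]{AGV88} give the following values, for $k\ge1$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
&\text{Milnor number}&1-c&\text{third spectral number}\\\hline
J_{3,k}&16+k&5/9&\frac12+\frac3{18+2k}\\
Z_{1,k}&15+k&4/7&\frac12+\frac3{14+2k}\\
W_{1,k}&15+k&7/12&\min\bigl(\frac23,\frac12+\frac3{12+2k}\bigr)\\
W^\sharp_{1,k}&15+k&7/12&\frac12+\frac2{12+k}
\end{array}
\]
Since $\mu\le25$, we have $k\le10$. So the last column exceeds $1-c$, and $\ell\le2$.
\end{proof}

\begin{lem}\label{lem:dimL}
We have $\dim\LL_T\le20-\mu+\ell+p_g$.
\end{lem}
\begin{proof}
By the exact sequence of vanishing cycles, for $\alpha\ne0$ the space $E_\alpha$ is the direct sum of the corresponding generalized eigenspaces of the Milnor lattices. Let $n$ be the multiplicity of $1/2$ in the spectrum. The eigenvalue $1$ comes from $\nu=1/2$ and $\nu=3/2$, so
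\[
\dim E_0=21-\mu+2n.
\]
If $\rho=0$, then $\LL_T$ lies in a quadric in $E_0$, and $n=\ell=p_g$. This gives the bound.

Suppose $\rho<0$, so that $n\le p_g-1$. The Milnor lattices of the simple points lie in $M$. So the part of $\bigoplus_{\rho\le\alpha<0}E_\alpha$ orthogonal to $M$ has dimension at most the number of spectral numbers of non-simple points in $[c,\frac12)\cup[1+c,\frac32)$. By symmetry this number is $\ell-n$. Hence $\dim\LL_T\le21-\mu+n+\ell\le20-\mu+\ell+p_g$.
\end{proof}

\begin{prop}\label{prop:open}
The local lifts $\Sigma_T^\sharp\to\LL_T$ of the period map are open, with fibres of dimension $\dim\Sigma_T^\sharp-\dim\LL_T$. Equality holds in lemmas \ref{lem:spectrum} and \ref{lem:dimL}.
\end{prop}
\begin{proof}
In the $\mu_p$-dimensional versal unfolding of a singular point $p$, the equisingular stratum is smooth, and its dimension is the modality (see \cite[\S II.2]{GLS07}). So $\dim\Sigma_T\ge28-\mu+m$, and
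\[
\dim\Sigma_T^\sharp\ge56-\mu+m.
\]
We claim that every fibre has dimension at most $36-p_g$. On a fibre, $F$ stays in one $\PGL(V)$-orbit by theorem \ref{thm:Torelli}. For simple $T$ this gives the bound $8+28=36$.

Let $T$ be non-simple. For fixed $F$, the derivative of $G\mapsto v$ in the direction $G$ is $Rv\ne0$. So $G$ moves in dimension at most $27$, and it suffices to show that the stabilizer of $F$ has dimension at least $p_g-1$.

Since $h^2(\calO_{X_F})=1$, the Leray spectral sequence shows that a resolution of $X_F$ has at least $p_g-1$ independent holomorphic $1$-forms. They are closed, and they are anti-invariant under the covering involution because $\PP^2$ is rational. Their duals under $\omega_F$ are invariant vector fields on the smooth locus of $X_F$ that preserve $\omega_F$. These descend to the complement of a finite set in $\PP^2$, and so come from $\mathfrak{sl}(V)$. They preserve $\Omega^{\otimes2}/F$, hence annihilate $F$. This proves the claim.

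By lemmas \ref{lem:spectrum} and \ref{lem:dimL}, every fibre has codimension at least
\[
20-\mu+m+p_g\ \ge\ 20-\mu+\ell+p_g\ \ge\ \dim\LL_T.
\]
The codimension cannot exceed $\dim\LL_T$, so these are equalities. Remmert's open mapping theorem now applies.
\end{proof}

\subsection{The image of the period map}

\begin{prop}\label{prop:image}
The principal parts of admissibly marked smoothings of type $T$ are exactly the points of $\LL_T-\calH_T$.
\end{prop}
\begin{proof}
Let $U$ be the set of these principal parts. By proposition \ref{prop:principal}(3), each is attained on $\Sigma_T^\sharp$. So $U$ is open by proposition \ref{prop:open}.

Let $r\notin M$ be a periodic root. By openness, arbitrarily close to any marked point of $\Sigma_T^\sharp$ there are points where $(r,\omega)$ has order $\alpha(r)$. By lemma \ref{lem:order} this is also the order at the given point. Hence $U\cap\calH_T=\emptyset$.

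Conversely, let $v^0\in\LL_T-\calH_T$, and choose $e$ with $v^0\in\LL_T^e$. Over the connected manifold $B=\LL_T^e\times W^2$, consider the germs
\[
a_b(0)=v,\qquad\pi a_b=\pi v+b_1t+b_2t^2,\qquad b=(v,b_1,b_2).
\]
Let $\psi(b)$ be the coefficient of $t^\mu$ in $D(\omega_b(t))$. For $v\in U\cap\LL_T^e$, lemma \ref{lem:local} allows us to apply proposition \ref{prop:continuation} to $\{v\}\times W^2$. So all points of the nonempty open set $\{v\in U,\ \psi\ne0\}$ are realized. Applying the proposition to $B$, we find that $a_b$ is realized whenever $\psi(b)\ne0$.

Take $b^0=(v^0,b_1^0,0)$ with $b_1^0$ general. For every periodic root $r$, there is a number $\beta$ such that
\begin{equation}\label{eq:unit}
t^{-\beta}(r,\omega_b(t))\ \text{ has a nonzero limit as }(b,t)\to(b^0,0).
\end{equation}
For $r\notin M$ we take $\beta=\alpha(r)$ and use $v^0\notin\calH_T$. A root $r\in M$ is orthogonal to $e$ and to all $v_\alpha$. For such a root we take $\beta=1+\alpha$, where $\alpha$ is least with $r\not\perp E_\alpha$. The limit is then a nonzero linear function of $b_1^0$, and there are only finitely many roots in $M$.

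Suppose $\psi(b^0)=0$. Since $\psi$ is not identically zero, the zero set of $t^{-\mu}D(\omega_b(t))$ contains a curve $b=b(u)$, $t=u^k$ through $(b^0,0)$. Along this curve the period lies in $\widehat\calH$. There are only countably many roots, so one of them is orthogonal to the period along the whole universal cover of the punctured curve. The roots with this property form a finite set stable under $\gamma^k$, so they are periodic. This contradicts \eqref{eq:unit}.

Therefore $a_{b^0}$ is realized. Its vanishing roots are periodic, and since $v^0\notin\calH_T$ they are exactly the roots of $M$. So the marking is admissible, and $v^0\in U$.
\end{proof}

\subsection{The GIT quotient and the end of the proof}\label{sub:GIT}
Let $\widetilde\Sigma_T$ be the normalization of the affine cone $\overline\Sigma_T$, so that
\[
\overline{\F}_T=\Proj\CC[\widetilde\Sigma_T]^{\SL(V)}.
\]
Let $v\in\LL_T-\calH_T$ be the principal part of a smoothing of $F$. By lemma \ref{lem:local} and the proof of theorem \ref{thm:Torelli}, every germ $a$ with $a(0)=v$ and general jet is realized by $F$. So each Looijenga form has a \emph{boundary value} at $v$, namely
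\begin{equation}\label{eq:boundary}
\lim_{t\to0}\Phi_I(t^Ra(t))=I(F).
\end{equation}
Define $A_T=\bigoplus_{d\geq0}A_{T,d}$ as follows. An element of $A_{T,d}$ is a holomorphic function on $\LL_T-\calH_T$ that is homogeneous of degree $-2d$, invariant under $\Gamma_T$ and $e^{\CC R}$, and integral over the ring of boundary values.

\begin{proof}[Proof of theorem \ref{thm:main}]
(1) Suppose two curves have the same image under $\Prd$. After changing the marking and rescaling $F_t$ and $t$, their principal parts are equal. So $\Prd$ is injective by theorem \ref{thm:Torelli}. By propositions \ref{prop:open} and \ref{prop:image}, it is a homeomorphism onto the open set $\Gamma_T\bs(\DD_T-\calH_T)$.

Holomorphic functions pull back to holomorphic functions, since the local lifts are holomorphic. Conversely, let $h$ be an invariant holomorphic function on an invariant open subset of $\Sigma_T$. By proposition \ref{prop:open}, through any point of $\Sigma_T^\sharp$ there is a slice that maps finitely onto an open subset of $\LL_T$. The average of $h$ over the fibres of this map is holomorphic. By theorem \ref{thm:Torelli}, it is the function induced by $h$. This proves (1).

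(2) Distinct spaces $E_\alpha$ are orthogonal for the hermitian form $(x,\bar y)$, while no two vectors of $\widehat\LL$ are. So $E_\rho$ is the only one that meets $\widehat\LL$, and $\gamma$ determines $\rho$. Hence $(\gamma,M)$ determines $\LL_T$ and $\calH_T$. By proposition \ref{prop:image} and theorem \ref{thm:Torelli}, two types with the same pair consist of the same curves.

(3) By \eqref{eq:boundary}, an element of $A_T$ gives an invariant holomorphic function $h$ on $\Sigma_T$ that satisfies a monic equation over $\CC[\overline\Sigma_T]$. Over a dense smooth Zariski open set, the solutions of this equation form a finite \'etale cover. The graph of $h$ is a connected component of this cover, so it is algebraic. Thus $h$ is rational and integral, and lies in $\CC[\widetilde\Sigma_T]^{\SL(V)}$.

Conversely, let $h$ be a homogeneous element of $\CC[\widetilde\Sigma_T]^{\SL(V)}$. Since $\SL(V)$ is reductive, $h$ is integral over $\CC[S]^{\SL(V)}$. Apply the averaging argument of (1) on the normalization of $\Sigma_T^\sharp$. It gives local holomorphic functions on $\LL_T-\calH_T$ that agree with the function induced by $h$ on the dense open image of the normal locus. They therefore glue to an element of $A_T$. Hence $A_T\cong\CC[\widetilde\Sigma_T]^{\SL(V)}$ as graded rings.
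\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Simple singularities}\label{sub:simple}
Let $T$ be simple. By simultaneous resolution, $v$ is the period of the minimal resolution of $X_F$. The vanishing roots form the root system of the exceptional curves, and $\gamma$ is a Coxeter element of its Weyl group. So $E_0=\Lambda_T\otimes\CC$, the flow is trivial on $\LL_T$, and $\DD_T$ is the type IV domain of $\Lambda_T$. Every root is periodic, so $\calH_T$ is the union of the hyperplanes $r^\perp$ with $r\notin M$.

All Coxeter elements are conjugate in the Weyl group, which acts trivially on $\Lambda_T$. Hence $\Gamma_T$ has the same image in $O(\Lambda_T)$ as the full stabilizer of $M$ in $\widehat\Gamma$. Boundary values are ordinary restrictions. So $\Proj A_T$ is the normalization of the closure of the image of $\F_T$ in the Looijenga compactification for smooth sextics. This normalization is the Looijenga compactification of $\Gamma_T\bs(\DD_T-\calH_\infty)$, by the functoriality used in \cite{YZ18,YZZ25}. Thus theorem \ref{thm:main} specializes to the embeddings and compactifications of those papers.

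\subsection{One non-simple point}\label{sub:nonsimple}
Since equality holds in lemma \ref{lem:dimL}, the dimensions of the spaces $E_\alpha\cap(\Lambda_T\otimes\CC)$ for $\rho\le\alpha\le0$ can be read off from the spectrum. For a simple elliptic point we have $N\ne0$ and $N^2=0$, and $\DD_T$ is the product of the upper half plane $\mathfrak H$ with a vector space. For a cusp of the double plane we have $N^2\ne0$, and $\DD_T$ is a vector space. If $\rho<0$ and $\gamma$ has finite order, then $\DD_T$ is the product of a ball $\BB^k$ with the quotient of a vector space by $\CC^*$. The weights of this action are proportional to the positive numbers $\alpha-\rho$. Table \ref{table} lists some cases.

\begin{table}[ht]
\caption{Period domains of some sextics with exactly one singular point}\label{table}
\centering
\begin{tabular}{ccccc}
\hline\hline
Topological type & $\mu$ & $\rho$ & $\DD_T$ & Number of moduli\\
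\hline
$x^4+y^4$ & $9$ & $0$ & $\mathfrak H\times\CC^{10}$ & $11$\\
$x^3+y^6$ & $10$ & $0$ & $\mathfrak H\times\CC^{9}$ & $10$\\
$x^3+x^2y^2+y^7$ & $11$ & $0$ & $\CC^9$ & $9$\\
$x^3+y^7$ & $12$ & $-1/42$ & $\CC^9/\CC^*$ & $8$\\
$x^3+y^9$ & $16$ & $-1/18$ & $\BB^1\times(\CC^5/\CC^*)$ & $5$\\
$x^5+y^5$ & $16$ & $-1/10$ & $\BB^2\times(\CC^5/\CC^*)$ & $6$\\
$x^5+y^6$ & $20$ & $-2/15$ & $\CC^3/\CC^*$ & $2$\\
$x^6+y^6$ & $25$ & $-1/6$ & $\BB^3$ & $3$\\
\hline
\end{tabular}
\end{table}

The last row describes six points on $\PP^1$ by a ball quotient; compare Deligne and Mostow \cite{DM86}.

\begin{ex}\label{ex:E12}
For a general binary quintic $g$, the sextic $(yz-x^2)^3+yg(x,y)$ has a single singular point, of type $E_{12}$. The Milnor lattice is unimodular of signature $(2,10)$, and the eigenvalues of $\gamma$ on it are the primitive $42$nd roots of unity. Its complement in $\Lambda_0$ is even and negative definite, of rank $9$ and discriminant $2$. So it is the root lattice $E_8\oplus A_1$, and $\gamma$ acts trivially on it.

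The space $E_\rho$ is a line, and it is the limit Hodge line. Hence the limit mixed Hodge structure is the same for all curves of this type. A root orthogonal to $E_\rho$ is orthogonal to its Galois conjugates, so it lies in $E_8\oplus A_1$. The other roots contribute nothing to $\calH_T$. Theorem \ref{thm:main} gives
\[
\F_T\cong W(E_8\oplus A_1)\bs(\PP^8-\text{reflection hyperplanes}).
\]
This is one of the three singularities considered by Urabe \cite{Ura84}.
\end{ex}

\begin{ex}\label{ex:56}
A sextic with a point of type $x^5+y^6$ can be written as
\[
x^5z+y^6+c_2x^2y^4+c_3x^3y^3+c_4x^4y^2.
\]
Rescaling the coordinates acts on $(c_2,c_3,c_4)$ with weights $(2,3,4)$. Every such curve degenerates isotrivially to $x^5z+y^6$, which has the same type, so $\F_T$ is not Hausdorff. On the period side, $\LL_T$ is an open subset of the sum of four lines, with exponents $-4/30$, $-2/30$, $-1/30$ and $0$. Thus $\DD_T=\CC^3/\CC^*$, with the same weights $(2,3,4)$.
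\end{ex}

\begin{thebibliography}{GMGZ18}

\bibitem[AGV85]{AGV85}
V.~I. Arnold, S.~M. Gusein-Zade, and A.~N. Varchenko, \emph{Singularities of differentiable maps, Vol.~I}, Birkh\"auser, 1985.

\bibitem[AGV88]{AGV88}
V.~I. Arnold, S.~M. Gusein-Zade, and A.~N. Varchenko, \emph{Singularities of differentiable maps, Vol.~II}, Birkh\"auser, 1988.

\bibitem[BKPS98]{BKPS98}
R.~E. Borcherds, L.~Katzarkov, T.~Pantev, and N.~I. Shepherd-Barron, \emph{Families of $K3$ surfaces}, J. Algebraic Geom. \textbf{7} (1998), 183--193.

\bibitem[Bud03]{Bud03}
N.~Budur, \emph{On Hodge spectrum and multiplier ideals}, Math. Ann. \textbf{327} (2003), 257--270.

\bibitem[Che17]{Che17}
I.~Cheltsov, \emph{Worst singularities of plane curves of given degree}, J. Geom. Anal. \textbf{27} (2017), 2302--2338.

\bibitem[Deg08]{Deg08}
A.~Degtyarev, \emph{On deformations of singular plane sextics}, J. Algebraic Geom. \textbf{17} (2008), 101--135.

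\bibitem[Deg12]{Deg12}
A.~Degtyarev, \emph{Topology of algebraic curves. An approach via dessins d'enfants}, De Gruyter, 2012.

\bibitem[Dim86]{Dim86}
A.~Dimca, \emph{Milnor numbers and multiplicities of dual varieties}, Rev. Roumaine Math. Pures Appl. \textbf{31} (1986), 535--538.

\bibitem[DM86]{DM86}
P.~Deligne and G.~D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES \textbf{63} (1986), 5--89.

\bibitem[GH17]{GH17}
F.~Gauss and C.~Hertling, \emph{$\mu$-constant monodromy groups and Torelli results for the quadrangle singularities and the bimodal series}, arXiv:1710.03507.

\bibitem[GLS07]{GLS07}
G.-M. Greuel, C.~Lossen, and E.~Shustin, \emph{Introduction to singularities and deformations}, Springer, 2007.

\bibitem[GMGZ18]{GMGZ18}
P.~Gallardo, J.~Martinez-Garcia, and Z.~Zhang, \emph{Compactifications of the moduli space of plane quartics and two lines}, Eur. J. Math. \textbf{4} (2018), 1000--1034.

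\bibitem[Her99]{Her99}
C.~Hertling, \emph{Classifying spaces for polarized mixed Hodge structures and for Brieskorn lattices}, Compositio Math. \textbf{116} (1999), 1--37.

\bibitem[Kol97]{Kol97}
J.~Koll\'ar, \emph{Polynomials with integral coefficients, equivalent to a given polynomial}, Electron. Res. Announc. Amer. Math. Soc. \textbf{3} (1997), 17--27.

\bibitem[Laz09]{Laz09}
R.~Laza, \emph{Deformations of singularities and variation of GIT quotients}, Trans. Amer. Math. Soc. \textbf{361} (2009), 2109--2161.

\bibitem[L\^e73]{Le73}
L\^e D\~ung Tr\'ang, \emph{Une application d'un th\'eor\`eme d'A'Campo \`a l'\'equisingularit\'e}, Indag. Math. \textbf{35} (1973), 403--409.

\bibitem[Loo81]{Loo81}
E.~Looijenga, \emph{Rational surfaces with an anticanonical cycle}, Ann. of Math. (2) \textbf{114} (1981), 267--322.

\bibitem[Loo03]{Loo03}
E.~Looijenga, \emph{Compactifications defined by arrangements. II. Locally symmetric varieties of type IV}, Duke Math. J. \textbf{119} (2003), 527--588.

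\bibitem[MSY92]{MSY92}
K.~Matsumoto, T.~Sasaki, and M.~Yoshida, \emph{The monodromy of the period map of a $4$-parameter family of $K3$ surfaces and the hypergeometric function of type $(3,6)$}, Internat. J. Math. \textbf{3} (1992), 1--164.

\bibitem[Sai83]{Sai83}
M.~Saito, \emph{On the exponents and the geometric genus of an isolated hypersurface singularity}, Proc. Sympos. Pure Math. \textbf{40}, Part 2 (1983), 465--472.

\bibitem[Sai88]{Sai88}
M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS \textbf{24} (1988), 849--995.

\bibitem[Sai91]{Sai91}
M.~Saito, \emph{Period mapping via Brieskorn modules}, Bull. Soc. Math. France \textbf{119} (1991), 141--171.

\bibitem[Sch73]{Sch73}
W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[Sch12]{Sch12}
C.~Schnell, \emph{Residues and filtered $D$-modules}, Math. Ann. \textbf{354} (2012), 727--763.

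\bibitem[Sha80]{Sha80}
J.~Shah, \emph{A complete moduli space for $K3$ surfaces of degree $2$}, Ann. of Math. (2) \textbf{112} (1980), 485--510.

\bibitem[Ura84]{Ura84}
T.~Urabe, \emph{On quartic surfaces and sextic curves with singularities of type $\widetilde E_8$, $T_{2,3,7}$, $E_{12}$}, Publ. RIMS \textbf{20} (1984), 1185--1245.

\bibitem[Ura88]{Ura88}
T.~Urabe, \emph{Combinations of rational singularities on plane sextic curves with the sum of Milnor numbers less than sixteen}, Banach Center Publ. \textbf{20} (1988), 429--456.

\bibitem[Var82]{Var82}
A.~N. Varchenko, \emph{A lower bound for the codimension of the stratum $\mu=\mathrm{const}$ in terms of the mixed Hodge structure}, Moscow Univ. Math. Bull. \textbf{37} (1982), no.~6, 30--33.

\bibitem[YZ18]{YZ18}
C.~Yu and Z.~Zheng, \emph{Moduli of nodal sextic curves via periods of $K3$ surfaces}, arXiv:1809.06589.

\bibitem[YZZ25]{YZZ25}
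C.~Yu, Z.~Zheng, and Y.~Zhong, \emph{Moduli spaces of sextic curves with simple singularities and their compactifications}, arXiv:2505.16727.

\end{thebibliography}
\end{document}
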